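\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsthm,amsmath,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\concept}[1]{\textbf{#1}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\reaches}{\stackrel{*}{\rightarrow}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Pop}{Pop}

\title{The Computational Power of Population Protocols with $n$ States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angluin, Aspnes, Eisenstat and Ruppert proved that every predicate stably computed by a population protocol is semilinear. We prove the optimal quantitative form of this theorem. A predicate computed with $n$ states and a bounded number of leaders is a boolean combination of threshold and modulo predicates whose coefficients, thresholds and moduli are all at most $2^{2^{O(n)}}$. This holds for any number of input symbols, and also when interactions involve several agents or create and destroy them. Known protocols attain the bound. Elementary bounds were previously known for the predicates $x\ge k$, and even for these our theorem raises Leroux's lower bound for protocols with leaders from $(\log\log k)^{1/2-\epsilon}$ states to the optimal $\Omega(\log\log k)$. It also implies that equivalence of size-preserving protocols that are promised to be well-specified is EXPSPACE-complete.
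\end{abstract}

\section{Introduction}

In the population protocol model of Angluin et al.~\cite{AADFP06}, anonymous finite-state agents change their states when they meet. A protocol stably computes a predicate if, in every fair execution, the agents settle on the value that the predicate takes on their inputs. The main theorem of Angluin, Aspnes, Eisenstat and Ruppert~\cite{AAER07} says that such a predicate is semilinear: it is a boolean combination of linear inequalities and congruences in the numbers of input symbols.

That theorem does not say how large the constants in these inequalities and congruences can be. There is reason to expect them to be enormous. The proof rests on well-quasi-orders, and deciding whether a protocol is well-specified, that is, computes any predicate at all, is Ackermann-complete~\cite{EGLM17,CO21,Ler21}.

\subsection{Stably Computable Predicates Have Small Constants}

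We show that the constants are at most doubly exponential in the number $n$ of states, with a top exponent linear in $n$ (Theorem~\ref{thm:main}). The number of leaders affects only the additive constants of the inequalities, and it does so linearly. The proof does not use the semilinearity theorem or any well-quasi-order argument.

The bound $2^{2^{O(n)}}$ is optimal. For every $n$, some two-way protocol with $O(n)$ states computes $x\ge k$ for some $k\ge 2^{2^n}$. This was shown with leaders by Blondin, Esparza and Jaax~\cite{BEJ18}, and without them by Czerner~\cite{Cze24}.

\subsection{State Complexity and Equivalence}

The theorem gives a lower bound on the number of states needed for any predicate that cannot be written with small constants. For example, each of $x\ge k$, $x\equiv0\pmod k$ and $x_1\ge kx_2$ needs $\Omega(\log\log k)$ states, even with a bounded number of leaders. The theorem also shows that two well-specified protocols that compute different predicates disagree on an input of doubly exponential size. Thus, although it is Ackermann-hard to tell whether a population protocol computes a predicate, exponential space suffices to compare two that do.

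\section{Related Work}

\subsection{Semilinearity and State Complexity}

Esparza, Ganty, Leroux and Majumdar~\cite{EGLM17} gave a second, effective proof of semilinearity using the theory of Petri net reachability. We know of no earlier elementary bound on the constants of a general stably computed predicate.

The closest results concern the unary predicate $x\ge k$. For leaderless two-way protocols, Czerner, Esparza and Leroux~\cite{CEL23} proved $k\le2^{(2n+2)!}$. The factorial there comes from Rackoff's coverability bound, which has since been improved~\cite{KMS25}, so we do not count this special case as a contribution. For protocols with $\ell$ leaders in which at most $w$ agents interact at once, Leroux~\cite{Ler22} proved
\[k\le(4+4w+2\ell)^{n^{(n+2)^2}}.\]
This is sometimes quoted as an $\Omega(\log\log k)$ bound on $n$, but what it gives, as Leroux states, is $\Omega((\log\log k)^h)$ for every $h<1/2$. We obtain $k\le(1+\ell)(2w)^{2^{O(n)}}$.

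\subsection{Petri Net Techniques}

Ignoring counts that are too large to run out is Rackoff's method~\cite{Rac78}. Our Lemma~\ref{lem:reach} combines the thin configurations of K\"unnemann et al.~\cite{KMS25}, which remove a logarithm from Rackoff's exponent, with the bottom components of projections used by Leroux~\cite{Ler22}. Pumping a stable configuration in its large coordinates is an idea of~\cite{AAER07}. Finding the pump by linear algebra, and running it early while counts are large, comes from~\cite{CEL23,Ler22}. Doubly exponential bounds for mutual reachability and for live markings appear in~\cite{Ler22b,JLV26}. The main new ingredients here are Lemma~\ref{lem:balance} and Theorem~\ref{thm:short}, which keep the top exponent linear, and the passage from pumping to a formula in Sections~\ref{sec:pump} and~\ref{sec:details}.

\section{Preliminaries}

We identify multisets on a finite set $E$ with vectors in $\N^E$, and put $\Pop(E)=\N^E\setminus\{0\}$. The norm $\norm{\cdot}$ is the maximum norm. The restriction of $c$ to $F\subseteq E$ is $c|_F$. When convenient, vectors on a subset of $E$ are extended by zeros.

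Besides Carath\'eodory's theorem and Cramer's rule, we use four standard consequences of them for polyhedra~\cite[Chapters 7, 8, 16, 17]{Sch86}. Below, $H$ is an integer matrix with entries of absolute value at most $a\ge1$. In (P1), (P2) and (P4) the dimension is at most $n$.
\begin{itemize}
\item[(P1)] A cone generated by integer vectors of norm at most $a$ is defined by inequalities $h\cdot y\ge0$ with $h$ integral and $\norm h\le(na)^n$.
\item[(P2)] Suppose that $K=\{y\mid Hy\ge0\}$ contains no line. Every solution of $Hy\ge b$ is a point of $K$ plus a point of norm at most $(na)^n\norm b$. Every integer point of $K$ is a sum of integer points of $K$ of norm at most $n(na)^n$. The span of $K$ is the common kernel of those rows of $H$ that vanish on $K$.
\item[(P3)] If $H$ has at most $r$ nonzero rows, the cone $\{\lambda\ge0\mid H\lambda=0\}$ is generated by integer vectors that have at most $r+1$ nonzero entries, each at most $r!\,a^r$.
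\item[(P4)] If $b$ is integral and $Hy\ge b$ has an integer solution, it has one of norm at most $n+1$ times the largest absolute value of a minor of $[H\ b]$.
\end{itemize}

\section{The Model and the Main Theorem}

We work in the Abstract Model of~\cite{AAER07}, with finitely many rules and with leaders added. A \concept{protocol} consists of a set $E$ of $n$ \concept{elements} (states), input symbols $\Sigma\subseteq E$, a multiset $L\in\N^E$ of \concept{leaders}, an output in $\{0,1\}$ for each element, and a finite set of \concept{rules} $(u,v)\in\Pop(E)\times\Pop(E)$. Its \concept{width} is at most $m$, where $m\ge1$, if $\norm u,\norm v\le m$ for every rule.

A rule $(u,v)$ takes a configuration $c\ge u$ to $c-u+v$, and $\reaches$ denotes reachability. Note that $c\reaches c'$ implies $c+z\reaches c'+z$ for all $z\in\N^E$. A configuration is \concept{$b$-stable} if every configuration reachable from it contains only elements with output $b$. The protocol \concept{stably computes} $\psi:\Pop(\Sigma)\to\{0,1\}$ if, for every input $x$, every configuration reachable from $L+x$ can reach a $\psi(x)$-stable configuration. This condition follows from the definition by fair executions: if it fails, one can build a fair execution that departs from output $\psi(x)$ infinitely often.

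Two-way protocols have width at most $2$. If several input symbols share an initial state, their counts enter the predicate only through their sum, so nothing is lost by taking $\Sigma\subseteq E$.

\begin{theorem}\label{thm:main}
Suppose that a protocol with $n$ elements, width at most $m$ and leaders $L$ stably computes $\psi$, and let
\[\Gamma=(20mn)^{10^{8n}}.\]
Then each of $\psi^{-1}(0)$ and $\psi^{-1}(1)$ is a finite union of sets of the form
\[\{x\in\N^\Sigma\mid Hx\ge a\text{ and }x\equiv u\pmod p\},\]
where $H$, $a$ and $u$ are integral, the entries of $H$ have absolute value at most $\Gamma$, $1\le p\le\Gamma$, and $\norm a\le(1+\norm L)\Gamma$.
\end{theorem}

We call these sets \concept{cells}; the congruence is coordinatewise. Leroux~\cite{Ler22} computes $x\ge k$ with six elements, width $2$ and $k$ leaders, so the linear factor in $\norm L$ is necessary. He also computes it with two elements and width $k$. Hence no bound in terms of $n$ alone holds for the rule sets of unbounded width that~\cite{AAER07} also allows.

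\section{Proof of the Main Theorem: Outline}

Suppose that a run from $L+x$ ends in a stable configuration. Elements that are plentiful in that configuration can be added to it without changing its output. So $\psi(x+y)=\psi(x)$ whenever the extra input $y$ can be converted into such elements at some point of the run. We show that a short initial run can do all the conversions we need, however complicated the rest of the run may be.

\begin{enumerate}
\item A short run confines some counts to a finite strongly connected graph, called a trap, and makes all other counts large (Section~\ref{sec:ground}).
\item The effects of the closed walks of a trap span a vector space $V$. This space is spanned by walks whose length is bounded in terms of the number of confined counts, regardless of the size of the trap (Section~\ref{sec:short}).
\item Using such walks, we build a short run whose endpoint can be perturbed in every direction of $V$. This gives a pumping lemma (Section~\ref{sec:pump}).
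\item Polyhedral geometry turns the pumping lemma into cells (Section~\ref{sec:details}).
\end{enumerate}

The difficulty is in keeping the top exponent linear. Direct linear algebra on a trap with $s$ vertices needs the other counts to be about $s^n$, and paying this once per coordinate costs $n^n$ in the exponent. Step 2 lets us manage with counts of size $s^8$.

\section{Groundwork}\label{sec:ground}

Fix a protocol. We measure sizes on the scale
\[N_t=(20mn)^{10^t}\qquad(t\in\N),\]
so that $N_{t+1}=N_t^{10}$ and $N_t\ge20mn$.

\subsection{Projections and Traps}

The \concept{effect} $\Delta(\omega)\in\Z^E$ of a sequence $\omega$ of rules is the sum of $v-u$ over its rules $(u,v)$. For $F\subseteq E$, an \concept{$F$-configuration} is a vector in $\N^F$. An \concept{$F$-run} applies a sequence of rules to an $F$-configuration, ignoring all coordinates outside $F$. Effects are always recorded in all of $\Z^E$.

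If $Q\subseteq F$, every $F$-run restricts to a $Q$-run. Conversely, a $Q$-run of length $\ell$ from $c|_Q$ is an $F$-run from $c$ provided that $c(e)\ge m\ell$ for all $e\in F\setminus Q$. We use both facts without comment.

Let $G_Q(c)$ be the graph whose vertices are the $Q$-configurations reachable from $c|_Q$ by $Q$-runs, with an edge for each application of a rule. We call $Q$ a \concept{trap} at $c$ if this graph is finite and strongly connected. The trap has \concept{size at most $s$} if the graph has at most $s$ vertices, each of norm at most $s$. The empty set is always a trap of size at most $1$. A trap at $c$ remains a trap, with the same graph, at everything reachable from $c$.

For the graph $G$ of a trap $Q$, let $V(G)\subseteq\R^E$ be the span of the effects of its closed walks. All vectors of $V(G)$ vanish on $Q$.

\begin{lemma}\label{lem:reach}
Let $Q\subseteq F$ be a trap of size at most $N_t$ at the $F$-configuration $c$, and let $r=|F\setminus Q|$. There are an $F$-run of length at most $2N_{t+r}$ from $c$ to some $c'$, and a set $R$ with $Q\subseteq R\subseteq F$, such that for $i=|R\setminus Q|$, the set $R$ is a trap of size at most $N_{t+i}$ at $c'$, and $c'(e)\ge N_{t+i}^8$ for all $e\in F\setminus R$.
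\end{lemma}

\begin{proof}
We use induction on $r$. Call an $F$-configuration \concept{thin} if its restriction to $Q$ is a vertex of $G_Q(c)$, and $F\setminus Q$ can be listed as $e_0,\dots,e_{r-1}$ so that the count of each $e_j$ is less than $2N_{t+j}^8$. Thin configurations have norm at most $N_{t+r}$, and their number is at most
\[N_t\,r!\prod_{j<r}2N_{t+j}^8\le N_t\prod_{j<r}N_{t+j}^9=N_{t+r}.\]
If everything reachable from $c$ is thin, as it is when $r=0$, take a shortest run into a bottom strongly connected component and let $R=F$.

Otherwise, a shortest run to a configuration $c''$ that is not thin has length at most $N_{t+r}$. List $F\setminus Q$ in increasing order of the counts in $c''$. For some $j<r$, the counts of $e_j,\dots,e_{r-1}$ are all at least $2N_{t+j}^8$. Apply the inductive hypothesis to the restriction of $c''$ to $Q\cup\{e_0,\dots,e_{j-1}\}$. The resulting run has length at most $2N_{t+j}$ and yields a set $R$ with $i\le j$. Since $2mN_{t+j}\le N_{t+j}^8$, it is an $F$-run from $c''$, and it leaves the counts of $e_j,\dots,e_{r-1}$ at least $N_{t+j}^8\ge N_{t+i}^8$. The total length is at most $N_{t+r}+2N_{t+j}\le2N_{t+r}$.
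\end{proof}

\subsection{Stable Configurations}

\begin{lemma}\label{lem:stable}
Every $b$-stable configuration can reach a configuration $\bar c$ for which there is a set $S\subseteq E$ such that $\bar c(e)\le N_n$ for all $e\notin S$, and $\bar c+z$ is $b$-stable for all $z\in\N^S$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:reach} with $F=E$, $Q=\emptyset$ and $t=0$ to obtain $\bar c$ and $R$, and let $S=E\setminus R$. The elements of $S$ occur in $\bar c$, so they have output $b$. Each vertex of $G_R(\bar c)$ is reached by an $R$-run of length less than $N_{|R|}$, which is also an $E$-run from $\bar c$. So every element that occurs in a vertex has output $b$. Finally, everything reachable from $\bar c+z$ restricts to a vertex of $G_R(\bar c)$.
\end{proof}

\subsection{Interleaving Closed Walks}

The next lemma is a simple form of the familiar Steinitz rearrangement argument.

\begin{lemma}\label{lem:interleave}
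Let $Q\subseteq F$ and $c\in\N^F$. Let $\omega_1,\dots,\omega_s$ be $Q$-runs from $c|_Q$ to itself, each of length at most $\ell$. Let $k_1,\dots,k_s\in\N$ and $c'=c+\sum_jk_j\Delta(\omega_j)|_F$. If $c(e),c'(e)\ge(s+1)m\ell$ for all $e\in F\setminus Q$, then some concatenation of $k_j$ copies of each $\omega_j$ is an $F$-run from $c$ to $c'$.
\end{lemma}

\begin{proof}
Schedule the $i$th copy of $\omega_j$ at time $i/k_j$, breaking ties arbitrarily. When a copy scheduled at time $\tau\in[0,1]$ begins, the number of completed copies of each $\omega_j$ is within $1$ of $\tau k_j$. The current vector therefore equals $c$ on $Q$ and is within $sm\ell$ of $(1-\tau)c+\tau c'$. Its entries on $F\setminus Q$ are at least $m\ell$, so the copy can be executed.
\end{proof}

\section{Short Closed Walks}\label{sec:short}

\begin{theorem}\label{thm:short}
If $F$ is a trap with graph $G$, then $V(G)$ is spanned by the effects of closed walks of $G$ of length at most $N_{6|F|}$.
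\end{theorem}

There is no assumption on the size of the trap. We prove the theorem by induction on $f=|F|$, by way of a lemma that we use again in Section~\ref{sec:pump}. Given $F$, call a trap $Q\subseteq F$ \concept{cheap} if it has size at most $N_{6f-3|F\setminus Q|}$. The empty set is always cheap.

\subsection{A Balancing Lemma}

When no larger cheap trap is nearby, we can execute a spanning family of closed walks many times without exhausting any count. The lemma expresses this using closed walks that all start at one vertex, as Lemma~\ref{lem:interleave} requires. In it, $F$ need not be a trap.

\begin{lemma}\label{lem:balance}
Suppose that Theorem~\ref{thm:short} holds for all proper subsets of $F$. Let $k\ge1$ be an integer, let $Q\ne F$ be a cheap trap at the $F$-configuration $c$, and let $r=|F\setminus Q|$. Suppose that no $F$-run from $c$ of length at most $5kN_{6f}$ ends where a proper superset of $Q$ is a cheap trap. Then there are $F$-configurations $c_1,c_2$, a set $R$ with $Q\subseteq R\subsetneq F$, and an integer $M$ with $N_1\le M\le N_{6f-r-1}$, such that the following hold.
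\begin{itemize}
\item[(a)] An $F$-run of length at most $2N_{6f}$ leads from $c$ to $c_1$, and some $F$-run leads from $c_1$ to $c_2$.
\item[(b)] $R$ is a trap of size at most $M$ at $c_1$, and $c_1(e)\ge M^8$ for all $e\in F\setminus R$.
\item[(c)] Let $\Omega$ be the set of closed walks of $G_R(c_1)$ that start at $c_1|_R$ and have length at most $M^7$. There are real weights $\mu(\omega)\ge0$ on $\Omega$, of total at most $k$, with
\[\Bigl\lVert c_1+\sum_{\omega\in\Omega}\mu(\omega)\Delta(\omega)|_F-c_2\Bigr\rVert\le mM,\]
and the effects of the walks of weight at least $k/M^6$ span $V(G_R(c_1))$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\beta=6f-3r$, so that $Q$ has size at most $N_\beta$. A trap consisting of $Q$ and $i$ further elements is cheap if it has size at most $N_{\beta+3i}$.

\paragraph{Choosing the trap.}
Apply Lemma~\ref{lem:reach} with $t=\beta+r$. After at most $2N_{\beta+2r}\le2N_{6f}$ steps we obtain $c_1$ and $R$ satisfying (b), with $M=N_{\beta+r+i}$ and $i=|R\setminus Q|$. If $i>0$ then $R$ is not cheap, so $\beta+r+i>\beta+3i$. Thus $2i<r$, which also holds if $i=0$. It follows that $R\ne F$, that $M\le N_{6f-r-1}$, and that
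\[6|R|=6f-6r+6i<\beta.\]
Write $G=G_R(c_1)$. By Theorem~\ref{thm:short} for $R$, there are closed walks $\alpha_1,\dots,\alpha_d$ of $G$, each of length at most $N_\beta$, whose effects form a basis of $V(G)$. Here $d\le n$.

\paragraph{Executing the basis.}
Starting from $c_1$, we perform $k$ rounds. Each round begins with the run given by Lemma~\ref{lem:reach} for $Q$ and $t=\beta$, of length at most $2N_{\beta+r}$. The trap that this produces has $j$ further elements and size at most $N_{\beta+j}$, for some $j$. It is cheap, so by hypothesis $j=0$. Hence all counts in $F\setminus Q$ are now at least $N_\beta^8$.

Each $\alpha_j$ restricts to a closed walk of $G_Q(c)$. The round continues by executing $\alpha_1,\dots,\alpha_d$, each preceded by a shortest path in $G_Q(c)$ to its starting vertex. This is a $Q$-run of length at most $2nN_\beta$, and so it is an $F$-run. A round has length at most $3N_{\beta+r}\le3M$. The whole run from $c$ thus has length at most $2N_{6f}+3kM\le5kN_{6f}$, which justifies each use of the hypothesis. Let $c_2$ be its endpoint.

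The $k$ rounds restrict to a walk of $G$ from $c_1|_R$. Close this walk with a shortest path, obtaining a closed walk $\rho$ of length at most $4kM$ with
\[\norm{c_1+\Delta(\rho)|_F-c_2}\le mM.\]
The $dk$ copies of the $\alpha_j$ have zero effect on $R$, so deleting them from $\rho$ leaves a closed walk of $G$. Decompose that walk into simple cycles $\gamma_1,\dots,\gamma_s$. Then
\[\Delta(\rho)=k\sum_{j}\Delta(\alpha_j)+\sum_{l}\Delta(\gamma_l),\qquad dk+s\le4kM.\]

\paragraph{Moving the walks to one vertex.}
Let $\theta$ be a closed walk from $c_1|_R$, of length at most $M^2$, that visits every vertex of $G$. Let $J=M^5$. For a closed walk $\gamma$ of length at most $M$, let $\gamma^\sharp\in\Omega$ be $\theta$ with $J$ copies of $\gamma$ inserted, so that
\[\Delta(\gamma^\sharp)=J\Delta(\gamma)+\Delta(\theta).\]
We use the $\alpha_j$ to cancel the unwanted term $\Delta(\theta)$ on $F$. The vector $\Delta(\theta)|_F$ lies in the span of the $\Delta(\alpha_j)|_F$, and all these vectors are supported on $F\setminus R$, which has at most $r$ elements. Cramer's rule, applied to a maximal independent subfamily, gives $\Delta(\theta)|_F=\sum_j\nu_j\Delta(\alpha_j)|_F$ with
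\[|\nu_j|\le(nmN_\beta)^rM^2\le N_\beta^{2r}M^2\le M^3.\]
Put
\[\epsilon=\frac{k+dk+s}{J+\sum_j\nu_j}.\]
The denominator is at least $J/2$, so $0<\epsilon\le10k/M^4$ and $|\epsilon\nu_j|\le k/2$.

Give weight $k/J$ to $\theta$, weight $(k-\epsilon\nu_j)/J$ to each $\alpha_j^\sharp$, and weight $1/J$ to each $\gamma_l^\sharp$, adding weights if walks coincide. By the choice of $\epsilon$, the total weight is exactly $\epsilon\le k$. The weighted sum of the effects is therefore
\[\Delta(\rho)-\epsilon\sum_j\nu_j\Delta(\alpha_j)+\epsilon\Delta(\theta),\]
which agrees with $\Delta(\rho)$ on $F$. Finally, $\theta$ and the $\alpha_j^\sharp$ have weight at least $k/(2J)\ge k/M^6$, and their effects span $V(G)$. This proves (c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:short}}

\begin{proof}
Assume the theorem for proper subsets of $F$. Choose a vertex $c$ of $G$ and a cheap trap $Q\subseteq F$ at $c$ with $|Q|$ as large as possible. If $Q=F$, then $G$ has at most $N_{6f}$ vertices and its simple cycles suffice. This covers the base case $F=\emptyset$.

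Otherwise Lemma~\ref{lem:balance} applies for every $k$. Since $G$ is finite, there are infinitely many $k$ for which $c_1$, $R$, $M$ and the set of walks of weight at least $k/M^6$ are the same. Let $\mu^*$ be a limit point of $\mu/k$ along these $k$, and let $\Omega^*$ be its support. The effects of the walks in $\Omega^*$ span $V(G_R(c_1))$. Since $c_2$ is always a vertex of $G$, and so is bounded, $\mu^*$ solves the system
\begin{equation}\label{eq:kernel}
\sum_{\omega\in\Omega^*}\lambda(\omega)\Delta(\omega)|_F=0.
\end{equation}

Any closed walk of $G$ restricts to a closed walk of $G_R(c_1)$ and has zero effect on $F$. Its effect is therefore $\sum\lambda(\omega)\Delta(\omega)$ for some real solution $\lambda$ of~\eqref{eq:kernel}. Because $\mu^*$ is a strictly positive solution, the nonnegative solutions span all solutions. The system has at most $r$ nonzero rows. So by (P3), the solutions are spanned by nonnegative integer solutions with at most $r+1$ nonzero entries, each at most $r!\,(mM^7)^r\le M^{8r}$.

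Since $(r+2)mM^7\le M^8$, Lemma~\ref{lem:interleave} turns each such solution $\lambda$ into a closed walk of $G$ at $c_1$ with effect $\sum\lambda(\omega)\Delta(\omega)$. Its length is at most
\[(r+1)M^{8r+7}\le M^{8(r+1)}\le M^{10^{r+1}}\le N_{6f}.\qedhere\]
\end{proof}

\section{A Quantitative Pumping Lemma}\label{sec:pump}

From now on, let $N=N_{6n}$.

\subsection{A Run with an Adjustable Endpoint}

\begin{lemma}\label{lem:flex}
For every configuration $c$ and integer $k\ge1$, there are a configuration $c^*$ with $\norm{c^*-c}\le kN^3$, a trap $R$ of size at most $N$ at $c^*$, and a basis $v_1,\dots,v_d$ of $V(G_R(c^*))$ consisting of integer vectors of norm at most $N$, with the following property. If $y,z\in\N^E$ and $z-y=\sum_j\zeta_jv_j$ for integers $\zeta_j$ with $|\zeta_j|\le k$, then
\[c+y\reaches c^*+z.\]
\end{lemma}

\begin{proof}
Take $F=E$ and $k'=2kN$. Start at $c$ with the cheap trap $Q=\emptyset$. As long as some run of length at most $5k'N$ ends where a proper superset of $Q$ is a cheap trap, follow that run and enlarge $Q$. This happens at most $n$ times. If $Q$ becomes $E$, let $c^*$ be the current configuration and let $R=E$. Then $d=0$ and $y=z$, and the claims hold.

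Otherwise apply Lemma~\ref{lem:balance} with $k'$ in place of $k$. Note that $M^8\le N$. Choose walks $\omega_1,\dots,\omega_d$ of weight at least $k'/M^6\ge2k$ whose effects $v_1,\dots,v_d$ form a basis of $V(G_R(c_1))$. These effects have norm at most $mM^7\le N$. Let $\pi=\sum\mu(\omega)\Delta(\omega)$.

Halve all the weights, and set aside weight $k$ from each $\omega_j$. By Carath\'eodory's theorem, the remaining weight can be moved onto at most $n+1$ walks without changing its total or the weighted sum of effects. Round these weights down and restore what was set aside. The result is a multiset of at most $k'$ walks from $\Omega$, of at most $2n+1$ different kinds. It contains at least $k$ copies of each $\omega_j$, and its total effect $\pi'$ satisfies $\norm{\pi'-\pi/2}\le(n+1)mM^7$.

Let $c^*=c_1+\pi'$, which agrees with $c_1$ on $R$. For $e\notin R$ we have $c_1(e)\ge M^8$ and $c_1(e)+\pi(e)\ge-mM$. Averaging these and using $M\ge20mn$ gives
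\[c^*(e)\ge M^8/2-(n+2)mM^7\ge(2n+2)mM^7.\]
Given $y$ and $z$, change the multiplicity of each $\omega_j$ by $\zeta_j$. The multiplicities stay nonnegative and the total effect becomes $\pi'+z-y$. Lemma~\ref{lem:interleave} now gives $c_1+y\reaches c^*+z$, and we also have $c+y\reaches c_1+y$. Finally,
\[\norm{c^*-c}\le m(5nk'N+2N+k'M^7)\le14mnkN^2\le kN^3.\qedhere\]
\end{proof}

\subsection{Pumping Inputs}

Now suppose that the protocol stably computes $\psi$. Set
\[A=(nN)^n,\quad B=n(nA)^n,\quad k=A^{4^n+1}B,\quad T=2kN^3,\quad\Theta=nA(\norm L+2T).\]
For an input $x_0$ with $\norm{x_0}\le T$, let $\Sigma'=\{\sigma\mid x_0(\sigma)=T\}$. The \concept{slice} of $x_0$ is $x_0+\N^{\Sigma'}$. It consists of the inputs that become $x_0$ when their counts are truncated at $T$, so finitely many slices partition the inputs.

Fix a slice with $\Sigma'\ne\emptyset$; the other slices are single points. For $w\in\N^{\Sigma'}$, write $g(w)=\psi(x_0+w)$. Let $\cH=\{h\in\Z^{\Sigma'}\mid\norm h\le A\}$, and define the cone
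\[K(w)=\{y\in\R^{\Sigma'}\mid h\cdot y\ge0\text{ for every }h\in\cH\text{ with }h\cdot w\ge-\Theta\}.\]
Since $\cH$ contains the unit vectors, $K(w)$ lies in the nonnegative orthant.

\begin{lemma}\label{lem:pump}
There is a positive integer $p\le A^{4^n}$, depending only on the slice, such that $g(w+py)=g(w)$ for every $w\in\N^{\Sigma'}$ and every integer point $y$ of $K(w)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:flex} to $L+x_0$ and $k$, and let $V=V(G_R(c^*))$. The matrix with columns $v_1,\dots,v_d$ has at most $4^n$ minors, each of absolute value at most $A$. (We count the empty minor as $1$.) Let $p$ be the product of the absolute values of the nonzero minors.

For $\sigma\in\Sigma'$ we have $c^*(\sigma)\ge T-kN^3>N$, so $\sigma\notin R$. Thus $R$ is a trap at $c^*+w$ with the same graph as at $c^*$. Taking $y=z=0$ in Lemma~\ref{lem:flex} shows that $L+x_0+w\reaches c^*+w$. Hence $c^*+w$ reaches a $g(w)$-stable configuration, and from there a configuration $\bar c$ with a set $S$ as in Lemma~\ref{lem:stable}.

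The run from $c^*+w$ to $\bar c$ restricts to a walk of $G_R(c^*)$, which can be closed in fewer than $N$ steps. So $\bar c-c^*-w$ is within $mN$ of $V$. Also $\bar c$ is within $N$ of $\R_{\ge0}^S$. Consequently $c^*+w$ is within $N^2$ of the cone
\[C=V+\R_{\ge0}^S.\]
By (P1), $C$ is defined by inequalities $h\cdot y\ge0$ with $h$ integral and $\norm h\le A$. For each of them,
\[h\cdot w\ge-nA(N^2+\norm{c^*})\ge-\Theta.\]
Since $h|_{\Sigma'}\in\cH$, this shows that $K(w)\subseteq C$.

Let $y$ be an integer point of $K(w)$, and suppose first that $\norm y\le B$. By Carath\'eodory's theorem, $y$ is a nonnegative combination of linearly independent vectors chosen from the $\pm v_j$ and the unit vectors of $S$. Complete these to a basis of $\R^E$ with unit vectors. Up to sign, the determinant of this basis is one of the minors above, so it divides $p$. By Cramer's rule, the coordinates of $py$ in this basis are integers of absolute value at most $pAB\le k$. So there is $z\in\N^S$ such that $z-py=\sum_j\zeta_jv_j$ with integers $|\zeta_j|\le k$. Lemma~\ref{lem:flex} gives
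\[L+x_0+w+py\reaches c^*+w+z\reaches\bar c+z.\]
The last configuration is $g(w)$-stable, so $g(w+py)=g(w)$.

To remove the bound on $y$, observe that $K(w+y)=K(w)$ for every integer point $y$ of $K(w)$. Indeed, if $h\cdot w\ge-\Theta$ then $h\cdot y\ge0$. If $h\cdot w<-\Theta$ then $(-h)\cdot w\ge-\Theta$, and so $h\cdot y\le0$. In both cases, adding $y$ leaves $h\cdot w$ on the same side of $-\Theta$. By (P2), every integer point of $K(w)$ is a sum of integer points of $K(w)$ of norm at most $B$, and we can pump these one at a time.
\end{proof}

\section{Proof of the Main Theorem: Details}\label{sec:details}

We keep the slice fixed and let $\Theta'=nAB\Theta$. Call $w,w'\in\N^{\Sigma'}$ \concept{alike} if $w\equiv w'\pmod p$ and, for every $h\in\cH$, the numbers $h\cdot w$ and $h\cdot w'$ are equal, or both greater than $\Theta'$, or both less than $-\Theta'$. This is an equivalence relation with finitely many classes.

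\begin{lemma}\label{lem:alike}
If $w$ and $w'$ are alike, then $g(w)=g(w')$.
\end{lemma}

\begin{proof}
Since $\Theta'\ge\Theta$, we have $K(w)=K(w')$. Call this cone $K$. The point $w$ satisfies the defining inequalities of $K$ with their right-hand sides changed to $-\Theta$. By (P2), $w$ is a point of $K$ plus a point of norm at most $B\Theta$. If $h\in\cH$ vanishes on $K$, it follows that $|h\cdot w|\le nAB\Theta=\Theta'$, and hence that $h\cdot w=h\cdot w'$. By (P2) again, $w-w'$ lies in the span of $K$.

As $K$ is a rational cone, its relative interior contains an integer point. Let $y$ be a sufficiently large integer multiple of this point. Then $y'=y+(w-w')/p$ is also an integer point of $K$, and $w+py=w'+py'$. Two applications of Lemma~\ref{lem:pump} give $g(w)=g(w')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:alike}, $\psi$ is constant on the translate by $x_0$ of each class of alike points. In terms of $x=x_0+w$, such a translate is defined by one congruence modulo $p$, the equations $x(\sigma)=x_0(\sigma)$ for $\sigma\notin\Sigma'$, the inequalities $x(\sigma)\ge T$ for $\sigma\in\Sigma'$, and one equation or inequality on $h\cdot x$ for each $h\in\cH$. A slice with one point is defined by equations alone. Each equation can be written as two inequalities.

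All coefficients are at most $A$ in absolute value, and $p\le k$. Since $|h\cdot x_0|\le nAT\le\Theta'$, all right-hand sides have absolute value at most
\[3\Theta'\le(1+\norm L)A^2BkN^4.\]
Now $A\le N^{2n}$ and $B\le N^{4n^2}$, so
\[A^2BkN^4\le N^{2n4^n+8n^2+6n+4}\le N^{10^{2n}}=\Gamma.\qedhere\]
\end{proof}

\section{Consequences}

\subsection{State Complexity}

\begin{corollary}\label{cor:states}
Let $k\ge2$. If a protocol stably computes $x\ge k$, then $k\le1+(1+\norm L)\Gamma$. If it stably computes $x\equiv0\pmod k$ or $x_1\ge kx_2$, then $k\le\Gamma$. For bounded width and a bounded number of leaders, each of these predicates therefore requires $\Omega(\log\log k)$ elements.
\end{corollary}

\begin{proof}
For $x\ge k$, the input $k-1$ lies in a finite rejecting cell. That cell has an inequality with a negative coefficient, which gives $k-1\le\norm a$.

For $x\equiv0\pmod k$, some accepting cell is infinite. It contains two inputs that differ by $p$, so $k$ divides $p$.

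For $x_1\ge kx_2$, some accepting cell contains $(kj,j)$ for infinitely many $j$. Every row $h$ of its matrix then satisfies $h\cdot(k,1)\ge0$. If this were strict for every nonzero row, the cell would contain the rejected input $(kj-p,j)$ for some large $j$. So some nonzero row has $h_1k+h_2=0$, and $k\le|h_2|\le\Gamma$.
\end{proof}

\subsection{Equivalence of Protocols}

A protocol is \concept{size-preserving} if the two sides of each rule have the same cardinality, as they do in two-way protocols.

\begin{corollary}\label{cor:equiv}
Suppose that two protocols with the same input symbols, each with at most $n$ elements, width at most $m$ and at most $\ell$ leaders, stably compute different predicates. Then they disagree on an input of norm at most $(1+\ell)\Gamma^{O(n)}$. Moreover, given two size-preserving protocols that are promised to be well-specified, it is EXPSPACE-complete to decide whether they compute the same predicate.
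\end{corollary}

\begin{proof}
Some accepting cell of one protocol meets a rejecting cell of the other. Let their moduli be $p$ and $p'$, and let $u$ be the residue modulo $pp'$ of a common point. Substitute $x=u+pp'y$ in their inequalities and in $x\ge0$. This gives a feasible integer system in $y$, with coefficients at most $\Gamma^3$ and right-hand sides at most $(1+\ell)\Gamma^{O(1)}$. The first claim follows from (P4).

An input within this bound has exponentially many bits. For size-preserving protocols, so does every configuration reachable from it. By Savitch's theorem we can test reachability between such configurations in exponential space, and hence test stability and evaluate both predicates. Trying all inputs within the bound decides equivalence.

For hardness, we adapt the use of reversible nets in~\cite{BEJ18}. Given a Petri net whose rules are closed under reversal, and markings $c$ and $u\ne0$, it is EXPSPACE-hard to decide whether $c$ reaches a marking that is at least $u$~\cite{CLM76,MM82}. Add a blank element as the only input symbol, and pad each rule and its reverse with blanks so that they preserve size. Take $L=c$. Add an element $\top$, the only one with output $1$. Add a rule that turns $u$ into equally many copies of $\top$, and rules $(\top+e,2\top)$ for all elements $e$.

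A reachable configuration that contains $\top$ can reach one that contains nothing else. A reachable configuration without $\top$ can return to the initial configuration. So the protocol is well-specified, and it accepts an input exactly when $u$ can be covered using that many blanks. It differs from the protocol that rejects everything if and only if $u$ is coverable from $c$.
\end{proof}

\section{Conclusions and Discussion}

The largest constants needed to describe the predicate of an $n$-state population protocol grow as $2^{2^{\Theta(n)}}$. This is so with or without a bounded number of leaders, and for one input symbol or many. We have not tried to optimize the constant in the top exponent.

Our pumping lemma compares an input with its neighbors, so it needs the protocol to be well-specified on all inputs. We leave open whether the same bound holds for a semilinear predicate that is required to agree with an arbitrary protocol only on the inputs where that protocol stabilizes to a unique answer.

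\begin{thebibliography}{AADFP06}

\bibitem[AADFP06]{AADFP06} D.~Angluin, J.~Aspnes, Z.~Diamadi, M.~J. Fischer, and R.~Peralta. Computation in networks of passively mobile finite-state sensors. \emph{Distributed Computing} 18(4), 2006.

\bibitem[AAER07]{AAER07} D.~Angluin, J.~Aspnes, D.~Eisenstat, and E.~Ruppert. The computational power of population protocols. \emph{Distributed Computing} 20(4), 2007. arXiv:cs/0608084.

\bibitem[BEJ18]{BEJ18} M.~Blondin, J.~Esparza, and S.~Jaax. Large flocks of small birds: on the minimal size of population protocols. \emph{STACS}, 2018. arXiv:1801.00742.

\bibitem[CEL23]{CEL23} P.~Czerner, J.~Esparza, and J.~Leroux. Lower bounds on the state complexity of population protocols. \emph{Distributed Computing} 36, 2023. arXiv:2102.11619.

\bibitem[CLM76]{CLM76} E.~Cardoza, R.~Lipton, and A.~R. Meyer. Exponential space complete problems for Petri nets and commutative semigroups. \emph{STOC}, 1976.

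\bibitem[CO21]{CO21} W.~Czerwi\'nski and \L.~Orlikowski. Reachability in vector addition systems is Ackermann-complete. \emph{FOCS}, 2021.

\bibitem[Cze24]{Cze24} P.~Czerner. Breaking through the $\Omega(n)$-space barrier: population protocols decide double-exponential thresholds. \emph{DISC}, 2024. arXiv:2204.02115.

\bibitem[EGLM17]{EGLM17} J.~Esparza, P.~Ganty, J.~Leroux, and R.~Majumdar. Verification of population protocols. \emph{Acta Informatica} 54, 2017.

\bibitem[JLV26]{JLV26} P.~Jan\v{c}ar, J.~Leroux, and J.~Val\r{u}\v{s}ek. Structural liveness of conservative Petri nets. \emph{Logical Methods in Computer Science} 22(4), 2026. arXiv:2503.11590.

\bibitem[KMS$^+$25]{KMS25} M.~K\"unnemann, F.~Mazowiecki, L.~Sch\"utze, H.~Sinclair-Banks, and K.~W\k{e}grzycki. Coverability in VASS revisited: improving Rackoff's bounds to obtain conditional optimality. \emph{Journal of the ACM} 72(5), 2025.

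\bibitem[Ler21]{Ler21} J.~Leroux. The reachability problem for Petri nets is not primitive recursive. \emph{FOCS}, 2021.

\bibitem[Ler22a]{Ler22} J.~Leroux. State complexity of protocols with leaders. \emph{PODC}, 2022. arXiv:2109.15171.

\bibitem[Ler22b]{Ler22b} J.~Leroux. Compiling Petri net mutual reachability in Presburger. arXiv:2210.09931, 2022.

\bibitem[MM82]{MM82} E.~W. Mayr and A.~R. Meyer. The complexity of the word problems for commutative semigroups and polynomial ideals. \emph{Advances in Mathematics} 46, 1982.

\bibitem[Rac78]{Rac78} C.~Rackoff. The covering and boundedness problems for vector addition systems. \emph{Theoretical Computer Science} 6, 1978.

\bibitem[Sch86]{Sch86} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\end{thebibliography}

\end{document}
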